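\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}

\newcommand{\EE}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\pE}{p_{\mathbb E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Three pieces suffice]{Three pieces suffice: optimal graph decompositions at the expectation threshold}
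\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascoli, He, Park, and Talagrand conjectured that every graph is a union of boundedly many pieces whose thresholds are at most a constant times its expectation threshold. A recent proof by OpenAI uses more than $2^{100}$ pieces. We show that the optimal number of pieces is three. Our upper bound holds even when the expectation threshold is replaced by the smaller graphic expectation threshold. Two pieces suffice for every graph that misses a constant fraction of the host vertices, but for a subdivided clique they lose a factor of order at least $\sqrt{\log n}$.
\end{abstract}

\maketitle

\section{Introduction}

Talagrand's discrete convexity problem \cite{Tal} asks whether unions of boundedly many members of a large family cover every set outside an explicitly small class. Ascoli, He, Park, and Talagrand \cite{AHPT} recast the problem in terms of thresholds. This led them to ask whether every graph can be cut into a few pieces, each of which appears in $G_{n,p}$ as soon as first moments allow the whole graph to appear. In this paper we determine how many pieces are needed.

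We begin with the definitions. Let $H$ be a graph with $v_H\le n$ vertices and $e_H\ge1$ edges. Its \emph{threshold} $p_c(H)$ is the value of $p$ at which $G_{n,p}$ contains a copy of $H$ with probability $1/2$; edgeless graphs have threshold $0$. Kahn and Kalai \cite{KK} introduced two lower bounds for it. The \emph{expectation threshold} $q(H)$ is the largest $p$ for which some family $\mathcal G$ of edge sets has $\sum_{S\in\mathcal G}p^{|S|}\le1/2$ and has a member inside every copy of $H$ in $K_n$. The \emph{graphic expectation threshold} $\pE(H)$ is the least $p$ at which every subgraph of $H$ has at least $1/2$ copies in $G_{n,p}$ in expectation. One has
\[\pE(H)\le q(H)\le p_c(H).\]
A \emph{$k$-decomposition} of $H$ consists of $k$ subgraphs $H_1,\dots,H_k$ that together contain all its edges. We write $r_k(H)$ for the least possible value of $\max_i p_c(H_i)$.

\begin{conj}[{\cite[Conjecture 8.1]{AHPT}}]\label{conj}
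There are absolute constants $k$ and $L$ such that $r_k(H)\le Lq(H)$ for all $n$ and all graphs $H$ on at most $n$ vertices.
\end{conj}

For a single piece, the Park--Pham theorem \cite{PP} gives $p_c(H)=O(q(H)\log(2e_H))$. OpenAI \cite{OAI-KK} proved the same bound with $\pE$ in place of $q$, and perfect matchings show that the logarithm is needed. The decompositions in \cite{AHPT} remove the logarithm for graphs of bounded degeneracy, and for graphs of degeneracy $O(\log n/\log\log n)$ and maximum degree at most $n^{1-\eps}$. Yang \cite{Yang} dropped the degree condition, and treated all graphs with $O(\log\log n)$ pieces. OpenAI then proved the discrete convexity conjecture \cite{OAI-DC} and used it to prove Conjecture \ref{conj} with $k=2^{76}\cdot1000\cdot1001^2$ \cite{OAI-GD}. That is the strongest earlier result we know of.

\subsection{Optimal decompositions}
Our main theorem reduces the number of pieces to three and replaces $q$ by $\pE$.

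\begin{thm}\label{thm:three}
There is an absolute constant $L$ such that every graph $H$ on at most $n$ vertices satisfies $r_3(H)\le L\pE(H)$.
\end{thm}

The third piece is needed only for graphs that nearly fill the host.

\begin{thm}\label{thm:two}
For every $\eps\in(0,1)$ there is $L=L(\eps)$ such that every graph $H$ on at most $(1-\eps)n$ vertices satisfies $r_2(H)\le L\pE(H)$.
\end{thm}

One piece is not enough in Theorem \ref{thm:two}: Dubroff \cite{Dub} constructed graphs of any order up to $n$ with $p_c(H)=\Omega(q(H)\sqrt{\log v_H})$. We show that for nearly spanning graphs a gap of this size can survive every $2$-decomposition.

\begin{thm}\label{thm:lower}
Let $n$ be large, and let $a$ be the largest integer with $a+\binom a2\le n$. Let $H$ be obtained from $K_a$ by subdividing every edge once. Then
\[q(H)\le\frac{2\ee}{\sqrt n}\qquad\text{and}\qquad r_2(H)\ge\frac1{10}\sqrt{\frac{\log n}{n}}.\]
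\end{thm}

Thus Conjecture \ref{conj} holds for a given $k$ if and only if $k\ge3$.

\subsection{Consequences for $k$-thresholds}
The \emph{$k$-threshold} $p_k(H)$ of \cite{AHPT} is the infimum of those $p$ with the following property: whenever $G_{n,p}$ lies in a decreasing family with probability at least $1-1/(2k)$, some union of $k$ members of that family contains a copy of $H$. The reduction theorem \cite[Theorem 1.8]{AHPT} gives $p_k(H)\le r_k(H)$, so we obtain the following.

\begin{cor}\label{cor}
Every graph $H$ on at most $n$ vertices satisfies $p_3(H)=O(\pE(H))$. If $v_H\le(1-\eps)n$, then $p_2(H)=O_\eps(\pE(H))$.
\end{cor}

This strengthens \cite[Theorems 1.12 and 1.13]{AHPT} and removes their hypotheses. The bound $p_2(H)=O(q(H))$ already follows from Li's fractional convexity theorem \cite{Li} and the equivalence of fractional and integral expectation thresholds \cite{OAI-F}. The new feature of Corollary \ref{cor} is the comparison with $\pE$. We know of no general constant-factor bound on $q$ in terms of $\pE$.

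\medskip
\paragraph{\textbf{Paper organization and conventions}}
Section \ref{sec:random} contains two lemmas on random sets, and Section \ref{sec:prelim} contains the counting and coloring tools. Theorems \ref{thm:three} and \ref{thm:two} are proved together, in Section \ref{sec:sparse} when $2\pE(H)<n^{-11/12}$ and in Section \ref{sec:dense} otherwise. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Section \ref{sec:open} lists some questions. The three theorems use none of the recent results above as a black box. Borrowed ideas are credited where they occur.

Logarithms are natural. For a finite set $X$, the random set $X_p$ contains each element independently with probability $p$, and $\mu_p$ is its law. We write $\langle S\rangle$ for the family of supersets of $S$. Asymptotic statements refer to $n\to\infty$. They are uniform in $H$ but may depend on $\eps$.

\section{Two lemmas on random sets}\label{sec:random}

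\subsection{Allocating half-neighborhoods}
Suppose that a set $A$ has been embedded, and that each new vertex $v$ has a neighborhood $S_v\sub A$. A host vertex sees a random set $R\sim\mu_p$ of vertices of $A$. The next lemma fractionally assigns random halves of the sets $S_v$ to sets $R$ containing them, without overloading any $R$.

Yang \cite{Yang} used Li's coupling \cite{Li} to split neighborhoods before the host is sampled. Our lemma is instead a quantitative form of the thinning theorem of Fang and Wang \cite{FW}, and Step 3 uses their kernel, which adapts Li's. What we add is the pointwise bound on the densities $g_{v,T}$. It will leave enough randomness to embed the edges among the new vertices within the same piece.

\begin{lem}\label{lem:alloc}
For every $\eta\in(0,1/2)$ there is $\sigma\in(0,1/2)$ with the following property. Let $p\in(0,1)$, $\beta\ge1$, $m>0$, and $\Gamma=2\cdot5^\beta/\eta$. Let $(S_v)_{v\in V}$ be subsets of a finite set $A$, with $|V|\le(1-2\eta)m$ and $|S_v|\le1.2\beta$, such that
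\begin{equation}\label{eq:spread}
|\{v:S\sub S_v\}|\le m(\sigma p)^{|S|}\qquad\text{whenever }1\le|S|\le\beta.
\end{equation}
Let $T_v$ be a uniformly random $t_v$-subset of $S_v$, where $0\le t_v\le\min\{\beta,\lceil|S_v|/2\rceil\}$. Then there are functions $g_{v,T}:2^A\to[0,\Gamma p^{-t_v}]$, for $v\in V$ and $T\in\binom{S_v}{t_v}$, such that
\begin{enumerate}
\item[(i)] $g_{v,T}(R)=0$ unless $T\sub R$, and $\int g_{v,T}\,d\mu_p=1$;
\item[(ii)] $\sum_v\EE\, g_{v,T_v}(R)\le(1-\eta)m$ for every fixed $R\sub A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be the infimum, over integers $b\ge0$, of $\pr(\bin(b,2/3)\ge\min\{b,0.6b+2\})$. These probabilities are positive and tend to $1$, so $\gamma>0$. Put $\sigma=\gamma\eta/16$. For $f:2^A\to[0,1]$ and $T\sub A$, write
\[h_f(T)=p^{-|T|}\sum_{R\supseteq T}f(R)\mu_p(R)=\EE f(A_p\cup T).\]

\noindent\textbf{Step 1 (A flow problem).}
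Let $\omega_v=1/\binom{|S_v|}{t_v}$. Join a source to each pair $(v,T)$ by an arc of capacity $\omega_v$. Join $(v,T)$ to each $R\supseteq T$ with capacity $\omega_v\Gamma p^{-t_v}\mu_p(R)$, and join each $R$ to a sink with capacity $(1-\eta)m\mu_p(R)$. A flow of value $|V|$ proves the lemma: take $g_{v,T}(R)$ to be the flow from $(v,T)$ to $R$ divided by $\omega_v\mu_p(R)$.

Consider a cut. Let $\cA$ be the family of sets $R$ on its sink side, and let $u=\mu_p(\cA)$. The capacity of the cut is at least
\[(1-\eta)m(1-u)+\sum_v\EE\min\{1,\Gamma h_{\mathbf 1_\cA}(T_v)\}.\]
If $u<\eta$, the first term is at least $|V|$. By the max-flow min-cut theorem, it remains to show that for $u\ge\eta$,
\begin{equation}\label{eq:cut}
\sum_v\pr\bigl(h_{\mathbf 1_\cA}(T_v)<1/\Gamma\bigr)\le m(1-u)/2.
\end{equation}

\noindent\textbf{Step 2 (Monotonicity).}
The functions $f:2^A\to[0,1]$ with mean $u$ and $h_f\le h_{\mathbf 1_\cA}$ form a nonempty compact set. Choose one that minimizes $\sum_R|R|f(R)\mu_p(R)$. Suppose $f(R\cup\{i\})>f(R)$ for some $R$ and $i$. Replacing both values by their $\mu_p$-weighted average moves some mass of $f\mu_p$ from $R\cup\{i\}$ to $R$. This preserves the mean, increases no $h_f(T)$, and decreases the sum, a contradiction. Hence $f$ is decreasing, and so is $h_f$.

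Call $T$ \emph{bad} if $h_f(T)<1/\Gamma$. The bad sets form an increasing family, which includes all sets counted in \eqref{eq:cut}.

\smallskip
\noindent\textbf{Step 3 (The kernel).}
Let $R\sim\mu_p$, and put $\xi_i=\mathbf 1_{\{i\in R\}}/p-1$ and $c_S=\EE[f(R)\prod_{i\in S}\xi_i]$. The $\xi_i$ are independent, with mean $0$ and variance at most $1/p$. So $c_\emptyset=u$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{S\ne\emptyset}p^{|S|}c_S^2\le\operatorname{Var}f\le u(1-u).
\end{equation}
Fix $B\sub A$ with $|B|\le\beta$. For $T\sub B$, let $\chi_i(T)$ be $1$ if $i\in T$ and $-2$ otherwise, and define
\[P(T)=\EE\Bigl[f(R)\prod_{i\in B}\bigl(1+\chi_i(T)\xi_i\bigr)\Bigr]=\sum_{S\sub B}c_S\prod_{i\in S}\chi_i(T).\]
The $i$-th factor is $\mathbf 1_{\{i\in R\}}/p$ for $i\in T$, and $3-2\cdot\mathbf 1_{\{i\in R\}}/p$ for $i\notin T$. Since $h_f$ is nonnegative and decreasing,
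\[P(T)=\sum_{T\sub T'\sub B}3^{|B\setminus T'|}(-2)^{|T'\setminus T|}h_f(T')\le5^\beta h_f(T).\]
Thus $P(T)<\eta/2\le u/2$ for bad $T$. When $T=B_{2/3}$, the $\chi_i(T)$ are independent with mean $0$ and variance $2$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:cheb}
\pr(B_{2/3}\text{ is bad})\le\frac4{u^2}\sum_{\emptyset\ne S\sub B}2^{|S|}c_S^2.
\end{equation}

Now fix $v$ and let $b=\min\{|S_v|,\lfloor\beta\rfloor\}$. We have $|S_v|\le1.2(b+1)$, so $t_v\le\min\{b,0.6b+2\}$. Generate $T_v$ as a uniform $t_v$-subset of a uniform $b$-subset $B$ of $S_v$. The proportion of bad sets among the $t$-subsets of $B$ is nondecreasing in $t$. Hence, given $B$, the probability that $T_v$ is bad is at most $\gamma^{-1}\pr(B_{2/3}\text{ is bad})$. Combining \eqref{eq:cheb}, \eqref{eq:spread} and \eqref{eq:parseval}, we get
\[\sum_v\pr(T_v\text{ is bad})\le\frac{4m}{\gamma u^2}\sum_{1\le|S|\le\beta}(2\sigma p)^{|S|}c_S^2\le\frac{8\sigma m(1-u)}{\gamma u}\le\frac{m(1-u)}2.\]
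This proves \eqref{eq:cut}.
\end{proof}

\subsection{Fragmentation in a bounded number of rounds}
The second lemma is a variant of the fragmentation arguments of Kahn, Narayanan, and Park \cite{KNP} and Spiro \cite{Spiro}. We prove it by the planting method of Mossel, Niles-Weed, Sun, and Zadik \cite{MNSZ}.

\begin{lem}\label{lem:frag}
Let $X$ be a nonempty finite set, let $p,\kappa\in(0,1)$, and let $k$ be an integer with $\kappa^{k/2}|X|<1$. Let $\nu$ be a measure on $2^X$ of total mass $|\nu|\le1$. Suppose that every subset $J$ of a member of $\supp\nu$ satisfies
\begin{equation}\label{eq:frag}
\sum_{\emptyset\ne S\sub J}(\ee/p)^{|S|}\nu(\langle S\rangle)\le\ee^{\kappa|J|}-1.
\end{equation}
Then the union of $k$ independent copies of $X_p$ contains a member of $\supp\nu$ with probability at least $|\nu|-2k\kappa^{1/4}$.
\end{lem}

\begin{proof}
We describe one round. Suppose that all members of $\supp\nu$ have size at most a real number $\ell>0$, and put $s=\sqrt\kappa\,\ell$. Give pairs $(\Phi,W)$ the measure $\nu\times\mu_p$, and define
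\[Z(Y)=\sum_{\Phi'\sub Y}\nu(\Phi')p^{-|\Phi'|}.\]
The pairs with $\Phi\cup W=Y$ have measure $Z(Y)\mu_p(Y)$. So the pairs with $Z(\Phi\cup W)\le\kappa^{1/4}$ have measure at most $\kappa^{1/4}$.

Let $Z'(\Phi,W)$ be the contribution to $Z(\Phi\cup W)$ of the sets $\Phi'$ with $|\Phi\cap\Phi'|\ge s$. For $\Phi\in\supp\nu$, \eqref{eq:frag} and convexity of the exponential give
\[\EE_WZ'(\Phi,W)=\sum_{\Phi':\,|\Phi\cap\Phi'|\ge s}\nu(\Phi')p^{-|\Phi\cap\Phi'|}\le\ee^{-s}\bigl(\ee^{\sqrt\kappa s}-1\bigr)\le\sqrt\kappa.\]
By Markov's inequality, all pairs outside a set of measure $2\kappa^{1/4}$ satisfy $Z(\Phi\cup W)>Z'(\Phi,W)$. For each such pair, choose $\Phi'\in\supp\nu$ with $\Phi'\sub\Phi\cup W$ and $|\Phi\cap\Phi'|<s$. Then $\Psi=\Phi\cap\Phi'$ satisfies $\Phi'\sub\Psi\cup W$.

For fixed $W$, discard the exceptional sets $\Phi$, and let $\nu_W$ be the image of the rest of $\nu$ under $\Phi\mapsto\Psi$. Since $\Psi\sub\Phi$, the measure $\nu_W$ again satisfies \eqref{eq:frag}. The sets in its support have size at most $\sqrt\kappa\,\ell$, and $\EE|\nu_W|\ge|\nu|-2\kappa^{1/4}$.

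Perform $k$ rounds with independent sets $W$, starting from $\ell=|X|$. The final measure is concentrated on $\emptyset$. Its mass is at most $1$ and has expectation at least $|\nu|-2k\kappa^{1/4}$. Whenever this mass is positive, the union of the $k$ sets $W$ contains a member of $\supp\nu$.
\end{proof}

\section{Graph-theoretic preliminaries}\label{sec:prelim}

\subsection{Consequences of the graphic expectation threshold}
Given $H$, put $\rho=2\pE(H)$. A graph $J$ has at most $n^{v_J}/\aut(J)$ copies in $K_n$, so
\begin{equation}\label{eq:aut}
\aut(J)\le n^{v_J}\rho^{e_J}\qquad\text{for every subgraph $J$ of $H$.}
\end{equation}
This remains true if isolated vertices are added to $H$, up to a total of $n$ vertices. Taking $J$ to be an edge gives $\rho\ge2/n^2$. Thresholds are at most $1$, so after enlarging $L$ we may assume in Theorems \ref{thm:three} and \ref{thm:two} that $n$ is large and that $\rho$ is below any prescribed positive constant. Put
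\[D=\frac{\log n}{\log(1/\rho)}\le\log n.\]
By \eqref{eq:aut}, every subgraph $J$ of $H$ has $e_J\le Dv_J$. We also need a codegree bound, similar to \cite[Lemma 2.3]{Yang}.

\begin{claim}\label{cl:codeg}
If $1\le s\le11D/12$, then any $s$ vertices of $H$ have at most $n(\ee^2\rho)^s$ common neighbors.
\end{claim}

\begin{proof}
Suppose there are $z$ common neighbors. If $z<\log n$, then $z\le n^{1/12}\le n\rho^s$. Otherwise, \eqref{eq:aut} for $K_{s,z}$ gives $(z/\ee)^z\le n^{s+z}\rho^{sz}$, and hence $z\le\ee^{1+s}n\rho^s$.
\end{proof}

\subsection{Half-edges and orientations}
A \emph{graph with half-edges} is a simple graph on a set $V$, together with $a(v)\ge0$ half-edges at each vertex $v$. The half-edges will stand for edges to vertices embedded earlier. Edges and half-edges are both called \emph{items}. A set $U\sub V$ \emph{spans} the items that have all their ends in $U$. We say that the graph is \emph{$d$-sparse} if every $U$ spans at most $d|U|$ items.

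\begin{mydef}
For a set $C$ of items, let $e_C(U)$ count its edges inside $U$, and let $t_C(v)$ count its half-edges at $v$. For nonempty $U\sub V$, put
\[\ex_C(U)=e_C(U)+\sum_{v\in U}t_C(v)-\max_{v\in U}t_C(v).\]
We call $C$ \emph{$\beta$-light} if $t_C(v)\le\min\{\beta,\lceil a(v)/2\rceil\}$ for every $v$, and $\ex_C(U)\le\beta(|U|-1)$ for every nonempty $U$.
\end{mydef}

For $\beta\ge1$, the first condition is automatic when $t_C\le1$.

An \emph{orientation} gives each item to one of its ends, its \emph{owner}. An edge is directed from its owner to its other end, its \emph{head}. By Hall's theorem, a $d$-sparse graph has an orientation in which each vertex owns at most $\lceil d\rceil$ items. By the fractional form of that theorem, each item can share a unit weight among its ends so that each vertex receives at most $d$.

\begin{obs}\label{obs}
If each vertex owns at most $h$ items of $C$, then $\ex_C(U)\le(h+\frac12)(|U|-1)$. If in addition $C$ has no directed cycle, then $\ex_C(U)\le h(|U|-1)$.
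\end{obs}

\begin{proof}
Let $o(v)$ be the number of edges of $C$ inside $U$ that $v$ owns. For every $v\in U$ we have $\ex_C(U)\le h(|U|-1)+o(v)$. Some $v$ has $o(v)\le(|U|-1)/2$, because the graph is simple. In the acyclic case some $v$ has $o(v)=0$.
\end{proof}

We will use this together with the elementary inequality
\begin{equation}\label{eq:h}
\lceil d/2\rceil+\tfrac12\le0.9d\qquad\text{for }d\in[\tfrac53,2]\cup[\tfrac{14}5,\infty).
\end{equation}

\subsection{Light colorings}
The theorem of Nash-Williams \cite{NW} states that a graph is a union of two forests if every nonempty vertex set $U$ spans at most $2(|U|-1)$ edges. In Case 4 below, the initial decomposition is a half-edge version of a special case of a theorem of Fan, Li, Song, and Yang \cite{FLSY}; we prove it directly.

\begin{lem}\label{lem:2col}
Let $\beta\ge\max\{1,0.9d\}$. The items of a $d$-sparse graph with half-edges can be partitioned into two $\beta$-light sets.
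\end{lem}

\begin{proof}
\textbf{Case 1: $d\le5/3$.} Here $a(v)\le1$. Turn the half-edges into edges to one new vertex. The Nash-Williams condition holds for sets containing the new vertex, since $d\le2$. It holds for the other sets because $\min\{\binom u2,\lfloor5u/3\rfloor\}\le2(u-1)$ for all $u\ge1$. Orient each of the two forests toward a root in every component, with the new vertex among the roots. Now apply the acyclic case of Observation \ref{obs} with $h=1$.

\smallskip
\noindent\textbf{Case 2: $5/3<d\le2$ or $d\ge14/5$.} Orient so that each vertex owns at most $\lceil d\rceil$ items. Each vertex colors its items alternately, starting with its half-edges. Observation \ref{obs} with $h=\lceil d/2\rceil$ and \eqref{eq:h} finish this case.

\smallskip
In the remaining cases $2<d<14/5$. Share the items so that each vertex receives at most $d$, with as few \emph{split} edges as possible; these are the edges that give positive weight to both ends. The split edges form a forest, since otherwise we could shift weight around a cycle until one of its edges is no longer split. Each other item is owned by the end that receives it. Every vertex then owns at most two items.

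\smallskip
\noindent\textbf{Case 3: $9/4\le d<14/5$.} Partition the owned items into $P_1,P_2$ so that each vertex owns at most one item of each. Root the forest of split edges and partition it, by parity of depth, into star forests $M_1,M_2$. Let $C=P_i\cup M_i$ and $|U|=u\ge2$. We show that $\ex_C(U)\le2(u-1)$, which suffices because $2\le0.9d$.

The set $U$ spans at most $u$ items of $P_i$ and at most $u-1$ of $M_i$. We are done if one of these is a half-edge, or if $M_i$ contributes at most $u-2$. Otherwise $M_i$ induces a spanning star on $U$. The edges of $P_i$ inside $U$ then avoid its center, so there are at most $u-1$ of them.

\smallskip
\noindent\textbf{Case 4: $2<d<9/4$.} Let $\delta=d-2<1/4$. Say that $v$ owns $2-c(v)$ items, and call $v$ \emph{full} if $c(v)=0$. A split edge with a full end gives weight at least $1-\delta$ to its other end. Since $(c+1)(1-\delta)>c+\delta$ for $c\le2$, each vertex $v$ has at most $c(v)$ full neighbors in the forest of split edges.

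Root this forest. Give each non-full vertex the edge to its parent, if it has one. Every remaining edge joins a full child to a non-full parent. Each such parent $v$ puts one of these edges into a set $M$ and takes the others, of which there are at most $c(v)-1$. Then $M$ is a matching, and each vertex owns at most two items. Partition the owned items into $P_1,P_2$ as in Case 3, and give $P_i$ color $i$. It remains to color $M$.

An \emph{$i$-obstruction} is a vertex set of one of two kinds:
\begin{itemize}
\item an edge of $M$ with a half-edge of $P_i$ at each end;
\item the vertex set of a $4$-cycle of $P_i$ whose two diagonals lie in $M$.
\end{itemize}
Each vertex of an $i$-obstruction owns an item of $P_i$ spanned by the obstruction. In particular, the $4$-cycles are directed. Each vertex therefore lies in at most one $i$-obstruction.

Form a bipartite graph by joining each $1$-obstruction and each $2$-obstruction to the edges of $M$ inside it. This graph has maximum degree at most two. So it has a matching covering the obstructions, unless some component is a path with obstructions at both ends. Suppose such a path contains $z$ edges of $M$. Each of them lies in obstructions of both colors. Their $2z$ ends then span $2z$ items of $P_1$, $2z$ items of $P_2$ and $z$ edges of $M$, contradicting $d<5/2$. Hence the matching exists. Give color $3-i$ to the edge matched to each $i$-obstruction, and color the rest of $M$ arbitrarily.

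Let $C$ be the class of color $i$, and let $|U|=u\ge2$. Then $U$ spans at most $\lfloor3u/2\rfloor$ items of $C$, which is at most $1.8(u-1)$ for $u\ge5$. For $u=3$ we have $\ex_C(U)\le3$, since any four items include a half-edge. For $u=4$ we have $\ex_C(U)\le5$, and for $u=2$ we have $\ex_C(U)\le1$. Indeed, a larger value in either case would make $U$ an $i$-obstruction all of whose $M$-edges have color $i$. Thus $\ex_C(U)\le1.8(u-1)\le\beta(u-1)$.
\end{proof}

With a third color, each class can be made to avoid many vertices.

\begin{lem}\label{lem:3col}
Let $\beta\ge\max\{1,0.9d\}$, and let $|V|$ exceed a suitable absolute constant. The items of a $d$-sparse graph with half-edges on $V$ can be partitioned into $\beta$-light sets $C_1,C_2,C_3$ such that, for each $i$, at least $|V|/6000$ vertices meet no item of $C_i$.
\end{lem}

\begin{proof}
We choose disjoint sets $Z_1,Z_2,Z_3$, with union $Z$, and forbid color $i$ on every item meeting $Z_i$.

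\smallskip
\noindent\textbf{Case 1: $d<14/5$.} Orient so that each vertex owns at most three items. If $d<2$, we can do this acyclically. Indeed, every nonempty $U$ then has a vertex meeting at most three of the items spanned by $U$; give it these items, delete it, and repeat.

At most $d|V|/3$ vertices own three items, so the set $Y$ of the other vertices has $|Y|\ge|V|/15$. For each vertex that owns three edges, add an auxiliary edge between two of their heads. There are at most $4|V|$ original and auxiliary edges, so they induce average degree at most $120$ on $Y$. By Tur\'an's theorem, $Y$ contains a set $Z$ of size at least $|Y|/121\ge|V|/1815$ that spans none of them. Divide $Z$ into three parts as evenly as possible.

A vertex of $Z$ owns at most two items, and none of them has its head in $Z$. Any other vertex owns at most two edges with heads in $Z$. So each vertex owns at most two items with a forbidden color, and each of these has only one forbidden color. Coloring these items first, each vertex can give its items distinct permitted colors. Now apply Observation \ref{obs} with $h=1$, using acyclicity if $d<2$ and $3/2\le0.9d$ otherwise.

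\smallskip
\noindent\textbf{Case 2: $d\ge14/5$.} Let $h=\lceil d/2\rceil$, and orient so that each vertex owns at most $2h$ items. Independently, give each vertex label $i$ with probability $1/100$ for $i=1,2,3$, and otherwise no label. A labeled vertex is \emph{spoiled} if more than half of the edges it owns have labeled heads. By Markov's inequality, a vertex is spoiled with probability at most $0.03\cdot0.06$. Hence there is an outcome in which each label occurs at least $0.009|V|$ times and at most $0.004|V|$ vertices are spoiled. Let $Z_i$ be the set of unspoiled vertices with label $i$.

Suppose that $v$ owns $a$ half-edges and $b$ edges. Divide the half-edges as evenly as possible between two permitted colors. Then color the edges one at a time, starting with those whose heads lie in $Z$. Always use a permitted color that $v$ has used fewer than $h$ times. If both ends of the edge lie in $Z$, such a color exists because $v$ is unspoiled and $\lceil a/2\rceil+\lfloor b/2\rfloor\le h$. Otherwise it exists because at least two colors are permitted and $v$ has colored fewer than $2h$ items. Observation \ref{obs} and \eqref{eq:h} complete the proof.
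\end{proof}

\section{Forest decomposition and proof of Theorems \ref{thm:three} and \ref{thm:two} for $D<12/11$}\label{sec:sparse}

In this section $D<12/11$, or equivalently $\lambda:=n\rho<n^{1/12}$. Call a forest \emph{short} if all its components have diameter at most three. We need two lemmas.

\begin{lem}\label{lem:short}
If $e_J<\frac{12}{11}v_J$ for every nonempty subgraph $J$ of $H$, then $E(H)$ can be partitioned into two short forests.
\end{lem}

\begin{lem}\label{lem:embed}
Suppose $D<12/11$. Every short forest $F\sub H$ with at most $(1-\eps)n$ non-isolated vertices satisfies $p_c(F)=O_\eps(\rho)$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:three} and \ref{thm:two} for $D<12/11$]
Theorem \ref{thm:two} follows at once from the two lemmas. For Theorem \ref{thm:three}, add isolated vertices so that $v_H=n$, and let $F_1,F_2$ be the forests from Lemma \ref{lem:short}. In each $F_i$, at least $n/2$ vertices have degree at most one. Fewer than $n/5$ vertices have degree above $10$ in $H$.

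Greedily choose disjoint sets $Z_1,Z_2$ of size $\lceil n/100\rceil$, with $Z_1\cup Z_2$ independent in $H$, such that the vertices of $Z_i$ have degree at most one in $F_i$ and at most $10$ in $H$. This is possible because there are at least $0.3n$ candidates for each $Z_i$, and each choice excludes at most $11$ vertices. For $i=1,2$, move the edges of $F_i$ that meet $Z_i$ to a third piece $F_3$. Every edge of $F_3$ has an end of degree one, so $F_3$ is a star forest. Each of the three pieces now has at most $0.99n$ non-isolated vertices, and Lemma \ref{lem:embed} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
We give both the vertices and the edges colors from $\{1,2\}$ so that
\begin{enumerate}
\item[(a)] the edges whose ends have equal colors form a matching, and each has the color of its ends;
\item[(b)] each vertex meets at most one edge whose color differs from its own.
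\end{enumerate}
In the graph of color $i$, the vertices of color $i$ then induce a matching, and every other non-isolated vertex is a leaf attached to one of them. So this graph is a short forest.

We use induction on $v_H$, and may assume that $H$ is connected and has an edge. If $u$ is a leaf with neighbor $v$, color $H-u$. Then give $uv$ the color of $v$, and give $u$ the other color. If $H$ is $C_3$ or $C_4$, color its vertices $1,1,2$ or $1,1,2,2$ in cyclic order, and give color $2$ to the edges whose ends differ.

Suppose next that $H\ne C_4$ has a path $u_1u_2u_3u_4$ of vertices of degree two. Let $v$ and $v'$ be the outside neighbors of $u_1$ and $u_4$, possibly equal. Delete the path and color the rest. Give $vu_1$ the color of $v$ and give $u_1$ the other color; treat $v'u_4$ and $u_4$ likewise. If $u_1$ and $u_4$ have different colors, copy these colors to $u_2$ and $u_3$ respectively, and color $u_2u_3$ arbitrarily. If both have color $i$, give $u_2,u_3$ color $3-i$, and give $u_1u_2,u_3u_4$ color $i$. Color the remaining edges as (a) requires. Then (a) and (b) hold.

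If none of these cases applies, $H$ has minimum degree at least two and is not a cycle. It is a subdivision of a multigraph with $b$ vertices and $z\ge3b/2$ edges, in which each edge is subdivided at most three times. Then $e_H-v_H=z-b\ge z/3$ and $v_H\le b+3z\le11z/3$. This gives $e_H\ge\frac{12}{11}v_H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
We extend the procedure used for stars in \cite[Section 6]{AHPT}. Discard the isolated vertices of $F$. Each component has a \emph{type} $(a,b)$: it consists of a root with $a\ge1$ children, one of which has $b\ge0$ children. Let $Q=Q(\eps)$ be a large constant, and put
\[N=\lceil\eps n/2\rceil,\qquad p=Q^2\lambda/N=O_\eps(\rho),\qquad\pi_s=\pr(\bin(N,p)\ge s).\]

We embed the components one at a time, by repeated trials. A host vertex is \emph{available} if it is neither used nor discarded. In a trial for type $(a,b)$, take an available vertex $w$ and expose its pairs with $N$ other available vertices. If at least $a$ neighbors appear, select $a$ of them. Then take one selected vertex $w'$ and expose its pairs with $N$ available vertices other than $w$ and the selected ones. If at least $b$ neighbors appear, embed the component. If the trial fails, discard $w$, and also $w'$ if it was chosen.

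Stop if more than $\eps n/8$ trials fail. Until then there are enough available vertices. At the start of a trial no pair of available vertices has been exposed, so the trial succeeds with conditional probability $\pi_a\pi_b$. By Markov's inequality it suffices to show that
\begin{equation}\label{eq:fail}
\sum_{\text{components}}\Bigl(\frac1{\pi_a\pi_b}-1\Bigr)\le\frac{\eps n}{16}.
\end{equation}

Call $s$ \emph{small} if $s\le Q\lambda$, and \emph{large} otherwise. If $s\ge1$ is small, then $Np\ge Qs$, and the Chernoff bound gives $\pi_s\ge1-\ee^{-Q/8}\ge1/2$. Also $\pi_0=1$. By \eqref{eq:aut}, every degree $s$ in $F$ satisfies $s!\le n\lambda^s$, so $s\le\max\{\ee^2\lambda,\log n\}\le N$. For large $s\le N$,
\[\pi_s\ge\pr\bigl(\bin(N,Q\lambda/N)=s\bigr)\ge(Q\lambda/s)^s\ee^{-2Q\lambda}\ge\Bigl(\frac{Q\lambda}{\ee^2s}\Bigr)^s.\]

If $z$ components contain a given tree $J$, then \eqref{eq:aut} for $z$ disjoint copies of $J$ gives $z\le\ee n\lambda^{e_J}/\aut(J)$. Hence at most $\ee n(\ee\lambda/s)^s$ components contain $K_{1,s}$. For $b\ge1$, a tree of type $(a,b)$ has at least $(a-1)!\,b!$ automorphisms, so at most $\ee na(\ee\lambda/a)^a(\ee\lambda/b)^b$ components have this type. Group the components according to whether none, one or both of $a,b$ are large. The sum in \eqref{eq:fail} is then at most
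\[n\bigl((1-\ee^{-Q/8})^{-2}-1\bigr)+2\ee n\sum_{s\ge1}(\ee^3/Q)^s+\ee n\sum_{a,b\ge1}a(\ee^3/Q)^{a+b}.\]
This is at most $\eps n/16$ when $Q$ is large.
\end{proof}

\section{Proof of Theorems \ref{thm:three} and \ref{thm:two} for $D\ge12/11$}\label{sec:dense}

For Theorem \ref{thm:two}, $\eps$ is given. For Theorem \ref{thm:three}, put $\eps=1/12000$ and add isolated vertices so that $v_H=n$. Let $\eta=\eps/4$, take $\sigma$ from Lemma \ref{lem:alloc}, and set
\[d=1.01D,\qquad\beta=\frac{11D}{12},\qquad\Delta=n^{1/100},\qquad p=\frac{500\ee^2}{\sigma\eps}\,\rho,\qquad\Gamma=\frac{2\cdot5^\beta}\eta.\]
We may assume that $80p<1$. Note that $\beta\ge\max\{1,0.9d\}$, that $d\le1.2\beta$, and that
\begin{equation}\label{eq:slack}
(10\ee/p)^\beta\le\rho^{-\beta}=n^{11/12}.
\end{equation}
We will find pieces with thresholds at most $80p$. There are four steps. We divide $V(H)$ into boundedly many levels and color the edges level by level. We then embed each color class one level at a time, dealing first with the edges to earlier levels and then with the edges inside the level.

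\medskip
\noindent\textbf{Step 1 (Levels).}
High-degree vertices are separated from the rest in \cite[Section 8]{AHPT}, and \cite{OAI-GD} enlarges this set until outside vertices have few neighbors in it. We iterate a sharper form of this operation.

Let $A_0=V(H)$. Given $A_j$, let $A'$ be the set of vertices of degree above $\Delta$ in $H[A_j]$, so that $|A'|\le2D|A_j|/\Delta$. Choose $A_{j+1}$ to maximize $e_{H[A]}-d|A|$ over all $A$ with $A'\sub A\sub A_j$. Comparison with $A'$ gives $(d-D)|A_{j+1}|\le d|A'|$. Therefore
\[|A_{j+1}|\le202D|A_j|/\Delta\le n^{-1/200}|A_j|,\]
and $A_{201}=\emptyset$.

For $0\le j\le200$, let $V_j=A_j\setminus A_{j+1}$. The graph $H[V_j]$ has maximum degree at most $\Delta$. For $v\in V_j$, let $S_v=N_H(v)\cap A_{j+1}$, and regard the edges from $v$ to $S_v$ as half-edges at $v$. With these half-edges $H[V_j]$ is $d$-sparse, as one sees by comparing $A_{j+1}$ with $A_{j+1}\cup U$ for $U\sub V_j$. In particular $|S_v|\le d$. Every edge of $H$ is an item of exactly one level.

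\medskip
\noindent\textbf{Step 2 (Decomposition).}
For Theorem \ref{thm:two}, color every level by Lemma \ref{lem:2col}. For Theorem \ref{thm:three}, do the same for $j\ge1$, and color $V_0$ by Lemma \ref{lem:3col}, noting that $|V_0|\ge n/2$. In both cases, each color meets at most $(1-\eps)n$ vertices of $V_0$.

Next, independently at each vertex, permute the colors of its half-edges uniformly at random. This does not affect lightness. It yields a random partition of $E(H)$ into two or three pieces.

\begin{claim}\label{cl:main}
Let $F$ be the piece of a fixed color. Then $G_{n,80p}$ contains a copy of $F$ with probability $1-o(1)$, taken over both the partition and the independent host.
\end{claim}

By Markov's inequality and a union bound over the colors, the claim gives one fixed partition in which each piece appears with probability at least $1/2$. So it implies both theorems.

To prove the claim, partition $[n]$ into sets $W_1,\dots,W_{200}$ of size $\lfloor\eps n/400\rfloor$ and a remainder $W_0$ of size at least $(1-\eps/2)n$. Include each pair between different sets with probability $p$. Inside each set, take the union of $80$ independent random graphs of density $p$. This host can be coupled to lie inside $G_{n,80p}$.

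We embed $V_j$ into $W_j$ for $j=200,\dots,0$ in turn, omitting the vertices of $V_0$ that are isolated in $F$. Stage $j$ reveals the permutations at the vertices of $V_j$, the host edges from $W_j$ to the earlier sets, and the host edges inside $W_j$. It suffices to show that each stage succeeds with probability $1-o(1)$, given any successful history.

Fix $j$, put $A=A_{j+1}$, and let $\varphi$ be the embedding of $F[A]$ found so far. Let $V\sub V_j$ be the set to be embedded, and put $W=W_j$ and $m=|W|$. Then $m\ge\eps n/500$ and $|V|\le(1-2\eta)m$. For $v\in V$ and $w\in W$, let
\[T_v=N_F(v)\cap A,\qquad R_w=\{y\in A:\varphi(y)w\text{ is an edge of the host}\}.\]
Given the history, all these sets are independent. Each $R_w$ has law $\mu_p$, and $T_v$ is a uniform subset of $S_v$ of a fixed size $t_v\le\min\{\beta,\lceil|S_v|/2\rceil\}$. The graph $F[V]$ is deterministic, and lightness says that
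\begin{equation}\label{eq:light}
e_{F[U]}+\sum_{v\in U}t_v-\max_{v\in U}t_v\le\beta(|U|-1)\qquad\text{for }\emptyset\ne U\sub V.
\end{equation}

\medskip
\noindent\textbf{Step 3 (Edges to earlier levels).}
By Claim \ref{cl:codeg}, a set $S$ with $1\le|S|\le\beta$ lies in at most $n(\ee^2\rho)^{|S|}\le m(\sigma p)^{|S|}$ of the sets $S_v$. So Lemma \ref{lem:alloc} applies. Put $x(v,w)=g_{v,T_v}(R_w)/m$. By \eqref{eq:slack},
\begin{equation}\label{eq:x}
0\le x(v,w)\le\Gamma p^{-t_v}/m=O(n^{-1/12}).
\end{equation}
Given $T_v$, the sum $\sum_wx(v,w)$ has independent terms and mean $1$. Given $R_w$, the sum $\sum_vx(v,w)$ has independent terms and mean at most $1-\eta$. By \eqref{eq:x} and the Chernoff bound, with probability $1-\exp(-\Omega(n^{1/12}))$ we have
\begin{equation}\label{eq:sums}
\sum_wx(v,w)\ge1-\eta/4\quad\text{for all }v,\qquad\sum_vx(v,w)\le1-3\eta/4\quad\text{for all }w.
\end{equation}
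Fix sets $T_v$ and $R_w$ for which \eqref{eq:sums} holds.

We obtain a spread matching by random sparsification, in the spirit of \cite{PSSS}. Let $K=\log^2n$, and keep each pair $(v,w)$ independently with probability $Kx(v,w)$. By the Chernoff bound, with probability $1-o(1)$ every $v$ lies in at least $(1-\eta/2)K$ kept pairs and every $w$ lies in at most that many. On this event, Hall's theorem gives an injection $\psi:V\to W$ that uses only kept pairs; choose one by a fixed rule.

Since $x(v,\psi(v))>0$, we have $T_v\sub R_{\psi(v)}$. So every such $\psi$, together with $\varphi$, embeds the edges of $F$ between $V$ and $A$. Moreover, for distinct $v_1,\dots,v_s$ and any $w_1,\dots,w_s$,
\begin{equation}\label{eq:psi}
\pr\bigl(\psi\text{ is defined and }\psi(v_i)=w_i\text{ for all }i\bigr)\le\prod_iKx(v_i,w_i).
\end{equation}

\medskip
\noindent\textbf{Step 4 (Edges inside the level).}
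Let $X=\binom W2$. Let $\nu$ be the law of the edge set $\psi(E(F[V]))\sub X$, restricted to the event that $\psi$ is defined. Then $|\nu|=1-o(1)$. We verify \eqref{eq:frag} with $\kappa=n^{-1/20}$.

Let $J$ be a subset of a member of $\supp\nu$. For $\emptyset\ne S\sub J$, viewed as a graph without isolated vertices, define
\[\wt(S)=(\ee/p)^{|S|}\sum_\tau\prod_{w\in V(S)}Kx(\tau(w),w).\]
Here $\tau$ ranges over the injections $V(S)\to V$ that take the edges of $S$ to edges of $F$. By \eqref{eq:psi}, we have $(\ee/p)^{|S|}\nu(\langle S\rangle)\le\wt(S)$. Also, $\wt(S)$ is at most the product of the weights of the components of $S$. Hence the left side of \eqref{eq:frag} is at most $\ee^\Sigma-1$, where $\Sigma$ is the total weight of the nonempty connected sets $S\sub J$.

Let $S$ be connected, with $s\ge2$ vertices. For each $\tau$, choose $w_0\in V(S)$ that maximizes $t_{\tau(w_0)}$. By \eqref{eq:light},
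\[|S|+\sum_{w\ne w_0}t_{\tau(w)}\le\beta(s-1).\]
So by \eqref{eq:x}, the contribution of $\tau$ to $\wt(S)$ is at most
\[Kx(\tau(w_0),w_0)\,\bigl(K\Gamma(\ee/p)^\beta/m\bigr)^{s-1}.\]
There are $s$ choices of $w_0$. Given $w_0$ and $\tau(w_0)$, there are at most $\Delta^{s-1}$ choices of $\tau$. Summing over $\tau(w_0)$ with the second bound in \eqref{eq:sums}, we obtain
\[\wt(S)\le sK\bigl(\Delta K\Gamma(\ee/p)^\beta/m\bigr)^{s-1}.\]

We next count these sets $S$. The graph $J$ is isomorphic to a subgraph of $F[V]$. So it has maximum degree at most $\Delta$, and by \eqref{eq:light} any $s$ of its vertices span at most $\beta(s-1)$ edges. The set $V(S)$ is the vertex set of a walk of length $2(s-1)$ in $J$. Thus there are at most $2|J|(\Delta^22^\beta)^{s-1}$ choices of $S$. Using $sK\le(2K)^{s-1}$ and \eqref{eq:slack}, we find that
\[\Sigma\le2|J|\sum_{s\ge2}\zeta^{s-1},\qquad\text{where}\quad\zeta=\frac{4K^2\Delta^3(10\ee/p)^\beta}{\eta m}=O\bigl(n^{3/100-1/12}\log^4n\bigr)=o(\kappa).\]
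Therefore $\Sigma\le\kappa|J|$, and \eqref{eq:frag} holds.

Since $\kappa^{40}|X|<1$, Lemma \ref{lem:frag} applies with $k=80$. The host edges inside $W$ are independent of everything revealed so far. So with probability $1-o(1)$ they contain $\psi(E(F[V]))$ for one of the injections $\psi$ from Step 3. That injection extends $\varphi$ to an embedding of $F[A\cup V]$. This proves Claim \ref{cl:main}, and completes the proofs of Theorems \ref{thm:three} and \ref{thm:two}.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The graph $H$ has $a$ \emph{branch} vertices and $N=\binom a2$ \emph{subdividing} vertices. By the choice of $a$, we have $\sqrt n\le a\le\sqrt{2n}$ and $N\ge n-2a$.

\subsection{The expectation threshold}
Fix images for the branch vertices, and fix a set $W$ of $N$ other host vertices. A uniform bijection from $W$ to the pairs of branch vertices defines a random copy $\mathbf H$ of $H$. Let $S$ be an edge set with $\pr(S\sub\mathbf H)>0$. Suppose that $y_1$ vertices of $W$ have degree one in $S$ and $y_2$ have degree two, so that $|S|=y_1+2y_2$. At most $(a-1)^{y_1}$ assignments of pairs to these vertices are compatible with $S$. Since $N(N-1)\cdots(N-y+1)\ge(N/\ee)^y$ for $y\le N$,
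\[\pr(S\sub\mathbf H)\le(a-1)^{y_1}(\ee/N)^{y_1+y_2}\le(2\ee/a)^{|S|}.\]
If every copy of $H$ contains a member of $\mathcal G$, it follows that $\sum_{S\in\mathcal G}(2\ee/a)^{|S|}\ge1$. Hence $q(H)\le2\ee/a\le2\ee/\sqrt n$.

\subsection{Two pieces}
Let $p=\frac1{10}\sqrt{(\log n)/n}$. Let $(H_1,H_2)$ be any $2$-decomposition of $H$, with both pieces regarded as graphs on $V(H)$. Let $z$ be the number of subdividing vertices that are isolated in $H_1$. We show that one of the pieces appears in $G_{n,p}$ with probability $o(1)$.

Suppose first that $z<n^{4/5}$. In a copy of $H_1$, let $A$ be the image of the branch vertices. At most $(n-a)-(N-z)<2n^{4/5}$ vertices outside $A$ have no neighbor in $A$. For a fixed $a$-set $A$, the number of such vertices is binomial with mean $(n-a)(1-p)^a=n^{1-o(1)}$. It is therefore below $2n^{4/5}$ with probability at most $\exp(-n^{1-o(1)})$. There are at most $n^a=\exp(O(\sqrt n\log n))$ sets $A$, so $H_1$ appears with probability $o(1)$.

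Now suppose that $z\ge n^{4/5}$. Both edges at each of these $z$ vertices lie in $H_2$. Fix images for the branch vertices, forming a set $A$. To complete a copy of $H_2$, we must give $z$ prescribed pairs in $A$ distinct common neighbors outside $A$. Let $Y$ be the largest number of these pairs for which this can be done simultaneously.

A pair has no common neighbor outside $A$ with probability $(1-p^2)^{n-a}\ge\ee^{-2np^2}=n^{-1/50}$. Thus $\EE Y\le z-zn^{-1/50}$. The variable $Y$ is a function of the independent neighborhoods in $A$ of the $n-a$ outside vertices. Changing one neighborhood changes $Y$ by at most one. The bounded differences inequality gives
\[\pr(Y=z)\le\exp\bigl(-2z^2n^{-1/25}/n\bigr)\le\exp(-2n^{0.56}).\]
A union bound over the at most $n^a$ placements shows that $H_2$ appears with probability $o(1)$. Hence $r_2(H)\ge p$.\qed

\section{Discussion and open problems}\label{sec:open}

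The proof of Theorem \ref{thm:lower} shows what the third piece is for. Each piece of the subdivided clique must leave many vertices isolated. With only two pieces, all edges at those vertices fall into the other piece, which becomes too hard to embed. With three pieces they can be divided, as in Lemma \ref{lem:3col}.

By Theorem \ref{thm:lower} and \cite{OAI-KK}, the largest value of $r_2(H)/\pE(H)$ has order between $\sqrt{\log n}$ and $\log n$.

\begin{question}
Is $r_2(H)=O(\pE(H)\sqrt{\log n})$ for every graph $H$ on at most $n$ vertices?
\end{question}

Since $p_2(H)=O(q(H))$ by \cite{Li,OAI-F}, Theorem \ref{thm:lower} also shows that the reduction $p_2(H)\le r_2(H)$ can lose an unbounded factor. A positive answer to the next question therefore cannot come from that reduction alone.

\begin{question}
Does $p_2(H)=O(\pE(H))$ hold for spanning graphs as well?
\end{question}

Finally, Lemmas \ref{lem:alloc} and \ref{lem:frag} make no reference to graphs. They may help to decide whether Theorem \ref{thm:three} has an analogue for $r$-uniform hypergraphs, and how the optimal number of pieces depends on $r$.

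\end{document}
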